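\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\qed{~\hbox{$\Box$}}
\def\cL{{\mathcal L}}
\def\cF{{\mathcal F}}
\def\cT{{\mathcal T}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{\widetilde{Q}}
\def\s{\vskip6pt}

\begin{document}

\title{\bf Positivity of Lagrangian Thom polynomials:\\
a proof by one general translate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mikosz, Pragacz and Weber proved that the Thom polynomial of a Lagrange
singularity type has nonnegative coefficients in the basis of $\Q$-functions.
We give a short proof. Each coefficient is the number of points in which the
singularity type meets a Schubert variety, once the latter has been moved by a
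general nonlinear symplectomorphism.
\end{abstract}

\section{Introduction}

This note concerns the signs of the coefficients of {\it Thom polynomials} of
Lagrange singularities. Its purpose is to derive the known positivity theorem
for them from a count of points.

\s

Consider a Lagrangian submanifold of $V=W\oplus W^*$ and its projection to
$W$. The critical locus of the projection represents the Maslov class
\cite{Ar}. Deeper singularities give further characteristic classes, studied
among others by Vassiliev \cite{Va} over the reals and by Kazarian \cite{Ka}
over the complex numbers. In the complex case, a singularity type is a subset
$\Sigma$ of the space $\cL(V)$ of jets of Lagrangian submanifolds. Its Thom
polynomial expresses the restriction of the class $[\Sigma]$ to the Lagrangian
Grassmannian $LG(V)\subset\cL(V)$.

\s

After the Schur positivity theorem for singularities of maps \cite{PW},
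Mikosz, Pragacz and Weber \cite{MPW1} showed that these Thom polynomials are
nonnegative combinations of the $\Q$-functions of \cite{PR}. They compute the
normal bundle of $LG(V)$ in $\cL(V)$, degenerate $\Sigma$ to a normal cone,
make a Schubert variety transverse to a Whitney stratification, and apply a
theorem of Fulton and Lazarsfeld on globally generated bundles.

A second proof is contained in their work on Legendre singularities
\cite{MPW2}. Following a suggestion of Kazarian, they replace $\cL(V)$ by a
space of pairs of jets, which is a vector bundle over $LG(V)$. The singularity
class is translated by a general section, and the intersection is controlled
over each Bruhat cell, using invariance under a Borel group. Both papers are
surveyed in \cite{P2}. For singularities of maps, Kolokolnikova \cite{Ko}
combines a general section with a general translate in the base. (A note of
Kazarian on Schur expansions is cited in \cite{MPW2}; we have not seen it.)
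The arguments of \cite{MPW1}, \cite{MPW2} and \cite{Ko} all take place in a
vector bundle and treat its fibers and its base separately.

\s

Here we leave $\cL(V)$ and $\Sigma$ as they are, and move the Schubert variety
{\it out of} the Grassmannian. The coefficient $\alpha_I$ of $\Q_I$ is the
value of $[\Sigma]$ on a Schubert variety $\Omega_{I'}$. A connected group of
jets of symplectomorphisms acts transitively on $\cL(V)$, so for a general
element $g$ of this group
$$
\alpha_I=\int_{\Omega_{I'}}[\Sigma]=\int_{g\Omega_{I'}}[\Sigma]
=\#(\Sigma\cap g\Omega_{I'})\ \ge\ 0\,.
$$
This is the whole proof. It needs no normal bundle, degeneration, global
generation, change of model, or invariance of $\Sigma$.

The ingredients are known. The homogeneity of $\cL(V)$ is recorded in
\cite[Sect.~2]{MPW1}, although the positivity argument there uses only that of
$LG(V)$. The transversality of a general translate is Kleiman's theorem
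\cite{Kl}. The closest argument known to us is in \cite[Sect.~3]{P2}, where
that theorem is used to restrict effective classes from a flag manifold to a
smaller one. What we add is the observation that it applies directly to the
noncompact space $\cL(V)$.

\s

The note is arranged as follows.

Section \ref{jets} describes the space of jets and the group acting on it.

Section \ref{schubert} states the facts from Schubert calculus which give the
$\Q$-functions their geometric meaning.

Section \ref{thom} contains the main result, Theorem \ref{main}, and its
proof. The case of Kleiman's theorem that we need is proved there as well.

In Section \ref{examples} we carry out the count for one coefficient of each
singularity $A_{n+1}$.

\section{Lagrangian jets and their symmetries}\label{jets}

Fix integers $n,k\ge1$ and a complex vector space $W$ of dimension $n$. Points
of $V=W\oplus W^*$ are written $(q,p)$, and the symplectic form is
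$\sum dp_i\wedge dq_i$. We write $\cL(V)$ for the space of $k$-jets at $0$ of
Lagrangian submanifolds through $0$. Put
$$
\cF=\bigoplus_{j=2}^{k+1}{\rm Sym}^j(W^*)\,.
$$
A Lagrangian germ transverse to $W^*$ is the graph of a closed, hence exact,
$1$-form on $W$. Its jet is therefore the jet of $\{p=dF(q)\}$ for a unique
$F\in\cF$. Since $Sp(V)$ is transitive on linear Lagrangian subspaces, this
chart and its $Sp(V)$-translates cover $\cL(V)$. They give it its usual
structure of a smooth algebraic variety.

The linear Lagrangian subspaces form a compact subvariety
$$
i:LG(V)\hookrightarrow\cL(V)\,,
$$
given in each chart by the quadratic $F$. The homothety $L\mapsto t^{-1}L$
replaces $F(q)$ by $t^{-2}F(tq)$. Letting $t$ go from $1$ to $0$, we get a
deformation retraction onto $LG(V)$. Thus $i^*$ is an isomorphism in
cohomology.

\s

The $k$-jets of biholomorphisms of $(V,0)$ form a linear algebraic group. Let
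$G$ be its subgroup generated by $Sp(V)$ and by the symplectomorphisms
$$
\tau_F(q,p)=(q,\,p+dF(q))\,,\qquad F\in\cF\,.
$$

\begin{lemma}\label{group}
$G$ is a connected algebraic group, acting algebraically and transitively on
$\cL(V)$.
\end{lemma}
{\it Proof.} The $\tau_F$ form a closed subgroup isomorphic to the vector
space $\cF$, and $Sp(V)$ is closed and connected too. In a linear algebraic
group, a subgroup generated by closed connected subgroups is closed and
connected \cite[Corollary 2.2.7]{Sp}.

Symplectomorphisms carry Lagrangian germs to Lagrangian germs. By implicit
differentiation, the chart coordinates of $gL$ are regular functions of
$(g,L)$ wherever $gL$ lies in the chart. So $G$ acts algebraically. Finally,
the graph of $dF$ is $\tau_F(W)$, so every jet has the form $a\tau_F(W)$ with
$a\in Sp(V)$ and $F\in\cF$.\qed

\s

The following notion is taken from \cite{MPW1}.

\begin{definition}\label{type}
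A closed algebraic subset of $\cL(V)$ of pure dimension is called a
{\rm Lagrange singularity type} if it is stable under the jets of those
symplectomorphisms of $(V,0)$ which preserve the fibration $V\to W$.
\end{definition}

\section{Schubert varieties and $\Q$-functions}\label{schubert}

The $\Q$-functions \cite{PR} are polynomials in variables $c_1,c_2,\ldots$,
where $c_j$ has degree $j$. With $c_0=1$, put
$$
\Q_{a,b}=c_ac_b+2\sum_{j=1}^{b}(-1)^jc_{a+j}c_{b-j}\qquad(a\ge b\ge0)\,.
$$
For a partition $I=(i_1,\ldots,i_h)$, made of even length by appending a zero
if necessary, $\Q_I$ is the Pfaffian of the skew-symmetric matrix with entries
$\Q_{i_a,i_b}$ for $a<b$. Its degree is $|I|=i_1+\cdots+i_h$. Substituting the
Chern classes of a vector bundle $E$ for the $c_j$ gives the class $\Q_I(E)$.

From now on, all partitions are of the form $I=(n\ge i_1>\cdots>i_h>0)$. We
write $I'$ for the partition formed by the remaining elements of
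$\{1,\ldots,n\}$. Fix a complete flag $V_1\subset\cdots\subset V_n=W$. The
{\it Schubert variety}
$$
\Omega_I=\{L\in LG(V):\ \dim(L\cap V_{n+1-i_a})\ge a
\ \hbox{ for }a=1,\ldots,h\}
$$
is compact of codimension $|I|$ in $LG(V)$, and $\Omega_{I'}$ has dimension
$|I|$.

Let $R$ be the tautological subbundle on $LG(V)$. For a compact subvariety
$Y$, we denote by $\int_Y\gamma$ the value of a cohomology class $\gamma$ on
the fundamental homology class of $Y$. We need Pragacz's Giambelli formula
together with the classical duality of Schubert classes.

\begin{theorem}\label{giambelli}
{\rm (\cite[Sect.~6]{P1}; see also \cite[Theorems 2.1 and 5.23]{PR})}
The class $\Q_I(R^*)$ is Poincar\'e dual to $\Omega_I$. These classes form a
basis of $H^*(LG(V),\Z)$, and for $|I|=|J|$ one has
\begin{equation}\label{dual}
\int_{\Omega_{I'}}\Q_J(R^*)=\delta_{IJ}\,.
\end{equation}
\end{theorem}

\section{Thom polynomials and general translates}\label{thom}

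A closed algebraic subset $\Sigma\subset\cL(V)$ of pure codimension $r$ has a
class $[\Sigma]\in H^{2r}(\cL(V),\Z)$, see \cite[\S19.1]{F}. By Theorem
\ref{giambelli}, there are unique integers $\alpha_I$ such that
\begin{equation}\label{alpha}
i^*[\Sigma]=\sum_{|I|=r}\alpha_I\,\Q_I(R^*)\,.
\end{equation}
When $\Sigma$ is a Lagrange singularity type, its {\it Thom polynomial} is by
definition $\cT^\Sigma=\sum\alpha_I\Q_I$.

Below, ``for general $g$'' means ``for all $g$ in a dense Zariski open subset
of the group''.

\begin{theorem}\label{main}
Let $\Sigma\subset\cL(V)$ be a closed algebraic subset of pure codimension
$r$, and let $|I|=r$. For general $g\in G$, the set $\Sigma\cap g\Omega_{I'}$
is finite and
$$
\alpha_I=\#(\Sigma\cap g\Omega_{I'})\,.
$$
In particular, the Thom polynomial of every Lagrange singularity type is a
combination of $\Q$-functions with nonnegative integer coefficients.
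\end{theorem}

One lemma precedes the proof. It is a special case of Kleiman's theorem
\cite{Kl}. We reproduce the standard argument, which shows that the space need
not be compact and the group need not be reductive.

\begin{lemma}\label{translate}
Let a connected complex algebraic group $G$ act transitively on a smooth
variety $X$. Let $Y,Z\subset X$ be closed algebraic subsets of pure dimensions
adding up to $\dim X$. For general $g\in G$, the set $gY\cap Z$ is finite, and
$gY$ and $Z$ are smooth and transverse at each of its points.
\end{lemma}
{\it Proof.} Each orbit map $g\mapsto gx$ is surjective and of constant rank,
hence a submersion. Therefore
$$
G\times X\to X\times X\,,\qquad (g,x)\mapsto(x,gx)\,,
$$
is a submersion, with fibers of dimension $\dim G-\dim X$. Let $\Gamma$ be the
preimage of $Y\times Z$, and $\Gamma^\circ$ the preimage of the product of the
smooth loci of $Y$ and $Z$. Then $\Gamma^\circ$ is smooth of dimension
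$\dim G$, while $\Gamma\setminus\Gamma^\circ$ has smaller dimension.

The fiber of the projection $\Gamma\to G$ over $g$ is identified with
$gY\cap Z$. A general $g$ lies outside the image of
$\Gamma\setminus\Gamma^\circ$. It is also a regular value of
$\Gamma^\circ\to G$, because the critical values form a constructible set,
which has measure zero by Sard's theorem. At a point $(g,y)$ over such a $g$,
the differential of $\Gamma^\circ\to G$ is surjective, hence injective. Its
kernel is
$$
\{v\in T_yY:\ g_*v\in T_{gy}Z\}\,,
$$
so $gY$ and $Z$ are transverse at $gy$. The algebraic set $gY\cap Z$ is then
discrete, and thus finite.\qed

\s

\noindent{\it Proof of Theorem \ref{main}.} Regard $Y=\Omega_{I'}$ as a
compact $r$-dimensional subvariety of $\cL(V)$. By (\ref{dual}) and
(\ref{alpha}), we have $\alpha_I=\int_Y[\Sigma]$. Since $G$ is connected,
every $g\in G$ acts on $\cL(V)$ by a map homotopic to the identity. So the
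compact cycles $Y$ and $gY$ are homologous, and
\begin{equation}\label{moved}
\alpha_I=\int_{gY}[\Sigma]\qquad\hbox{for every }g\in G\,.
\end{equation}
By Lemmas \ref{group} and \ref{translate}, for general $g$ the varieties $gY$
and $\Sigma$ meet in finitely many points, at which they are smooth and
transverse. The class $[\Sigma]$ is supported on $\Sigma$, so the right side
of (\ref{moved}) is the sum of the local intersection numbers at these points.
For transverse complex submanifolds each of these numbers is $+1$.\qed

\begin{remark}\rm
It follows that $\alpha_I>0$ if and only if $\Sigma$ meets {\it every}
translate of $\Omega_{I'}$. Indeed, if one translate misses $\Sigma$, then
$\alpha_I=0$ by (\ref{moved}). If none does, the count in Theorem \ref{main}
is positive.
\end{remark}

\begin{remark}\rm
Translates by $Sp(V)$ alone would not suffice. They stay inside $LG(V)$, which
can meet $\Sigma$ in too large a dimension. For instance, the type $A_{n+1}$
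considered below has codimension $n$, but contains the whole divisor of linear
subspaces not transverse to $W^*$. The normal cone in \cite{MPW1} serves to
measure this excess. The nonlinear maps $\tau_F$ remove it.
\end{remark}

\section{Examples}\label{examples}

This section is not needed for the proof. It illustrates the count by showing
that {\it the coefficient of $\Q_n$ in the Thom polynomial of $A_{n+1}$ is
$(n+1)!/2$.} Here $n=\dim W$ as before, and we take $k\ge n+1$.

If a Lagrangian germ $L$ satisfies $\dim(T_0L\cap W^*)\le1$, then the local
algebra of $L\cap W^*$ is $\C\{s\}/(s^\mu)$ with $1\le\mu\le\infty$, where
$s^\infty=0$. The type $A_{n+1}$ has codimension $n$, and by its usual
description the jet of such a germ belongs to it exactly when $\mu\ge n+1$.

For $I=(n)$ we have
$$
\Omega_{I'}=\{L\in LG(V):\ \dim(L\cap W)\ge n-1\}\,.
$$
This variety consists of $W$ and of the subspaces
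$$
L_{u,b}=\{(q,su):\ q\in W,\ s\in\C,\ u(q)=bs\}\,,
\qquad 0\ne u\in W^*,\ b\in\C\,.
$$
The pair $(u,b)$ is determined by the subspace up to the changes
$(u,b)\mapsto(\lambda u,\lambda^2b)$, $\lambda\ne0$.

Let $g\in G$ be general. By transitivity, $g^{-1}(W^*)$ is a general point of
$\cL(V)$. So it is the jet of
$$
M=\{q=dF(p)\}\,,\qquad F=F_2+\cdots+F_{k+1}\,,
$$
where the $F_j$ are general forms of degree $j$ on $W^*$. Whether $gL$ lies in
$A_{n+1}$ can be read from the local algebra of $L\cap M$. For $L=W$ we get
$\mu=1$. For $L=L_{u,b}$, eliminating $q$ leaves the single equation
$u(dF(su))=bs$ in the variable $s$, that is,
$$
(2F_2(u)-b)\,s+3F_3(u)\,s^2+\cdots+(k+1)F_{k+1}(u)\,s^k=0\,.
$$
Hence $gL_{u,b}\in A_{n+1}$ if and only if
$$
b=2F_2(u)\qquad\hbox{and}\qquad F_j(u)=0\quad\hbox{for }3\le j\le n+1\,.
$$
The first condition determines $b$. The others define $n-1$ general
hypersurfaces in ${\mathbb P}^{n-1}$, of degrees $3,\ldots,n+1$. By the
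theorems of Bertini and B\'ezout, these have exactly $(n+1)!/2$ common points,
and Theorem \ref{main} gives the claim.

For $A_2,\ldots,A_7$ we obtain
$$
1,\quad 3,\quad 12,\quad 60,\quad 360,\quad 2520\,,
$$
in agreement with Kazarian's polynomials \cite{Ka} as expanded in
\cite[Sect.~5]{MPW1}.

\end{document}
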